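\documentclass{article}
\usepackage{amsmath,amssymb}
\def\mR{{\mathbb R}}
\def\mC{{\mathbb C}}
\def\mH{{\mathbb H}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fm{{\mathfrak m}}
\def\fl{{\mathfrak l}}
\def\fp{{\mathfrak p}}
\def\ft{{\mathfrak t}}
\def\su{{\mathfrak{su}}}
\def\so{{\mathfrak{so}}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\eop{$~\hfill\square$\medskip}

\newtheorem       {teor}{Theorem}
\newtheorem{prop} [teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{cor}  [teor]{Corollary}

\begin{document}
\begin{center}
{\Large Light-like homogeneous geodesics in arbitrary\\ dimension and signature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Du\v sek proved that homogeneous Lorentzian manifolds of even dimension
have light-like homogeneous geodesics. Here the same conclusion is obtained
for Lorentzian manifolds of any dimension with infinite isotropy group,
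for all signatures $(p,q)$ with $pq$ odd, and, in any indefinite signature,
for all homogeneous manifolds with noncompact isotropy group and for all
compact homogeneous manifolds of dimension different from $3$.
The compact exceptions are exactly those whose isometry algebra is $\su(2)$.
Examples on solvable Lie groups show that the condition on the signature
is optimal, and they determine the least possible number of light-like
homogeneous geodesics through a point in every signature.
\end{abstract}
\bigskip

\noindent
{\bf MSClassification:} 53C22, 53C30, 53C50

\section{Introduction}
Throughout, $(M,g)$ is a connected pseudo-Riemannian manifold of signature
$(p,q)$, with $p\geq1$ positive and $q\geq1$ negative directions, and $n=p+q$.
We assume that a closed connected subgroup $G$ of the isometry group $I(M)$
is transitive. Then $M=G/H$, where the isotropy group $H$ of a point $o$
is a closed subgroup of the orthogonal group of $V=T_oM$.
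The Lie algebras of $G$ and $H$ are written $\fg$ and $\fh$.
The space is {\it reductive} if $\fh$ has an ${\rm Ad}(H)$-invariant
complement $\fm\simeq V$ in $\fg$. This always happens when $H$ is compact.

A {\it homogeneous geodesic} through $o$ is a nonconstant orbit
$\exp(tX)(o)$, $X\in\fg$, which becomes a geodesic after a reparametrization.
Such an $X$ is a {\it geodesic vector}. Our existence results hold for
every choice of $G$, and in our examples $G$ is the whole identity component
$I_0(M)$. For reductive spaces there is the following {\it geodesic lemma}
(see \cite{FMP}, \cite{DK}).

\begin{lemma}\label{gl}
A vector $X\in\fg$ with $X_\fm\neq0$ is geodesic if and only if there is
$k\in\mR$ such that $g([X,Y]_\fm,X_\fm)=k\,g(X_\fm,Y)$ for all $Y\in\fm$.
\end{lemma}

The existence of a homogeneous geodesic is due to Kowalski and Szenthe
\cite{KS} for Riemannian metrics and to Du\v sek \cite{D1} for arbitrary
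invariant connections. These theorems give no control of the causal character.
Light-like homogeneous geodesics matter in the theory of Penrose limits
\cite{FMP}, and their existence was discussed by Philip \cite{P}.
Calvaruso and Marinosci \cite{CM} found Lorentzian Lie groups of dimension $3$
which have none. On the other hand, Du\v sek \cite{D2} proved that they
exist on Lorentzian manifolds of even dimension, by constructing
a vector field on the sphere of light-like directions.
We know of no stronger general existence result.
For compact semisimple groups of rank at least $2$ with left-invariant
Riemannian metrics, Szenthe \cite{S} obtained infinitely many homogeneous geodesics.

In Section 2, the theorem of \cite{D2} is extended to all signatures with
$pq$ odd, and the isotropy group is used to remove the parity assumption.
In particular, a Lorentzian space without light-like homogeneous geodesics
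has odd dimension and finite isotropy group, and nonreductive spaces of any
signature have such geodesics. Section 3 settles the problem for compact
manifolds: the only exception is $\fg\simeq\su(2)$, $n=3$.
Section 4 contains an example without light-like homogeneous geodesics
for each signature with $pq$ even, and an example with exactly one through $o$
for each signature with $pq>1$ odd.

Several ideas are borrowed. Working with Killing fields instead of
a reductive decomposition is the affine method of \cite{DKV}.
The degree argument in Proposition \ref{nc} is that of \cite{D1},
and the vector field in Proposition \ref{euler} generalizes that of \cite{D2}.
That noncompactness of isometries produces light-like geodesic objects is
a familiar principle in Lorentzian geometry, see \cite{Z}.
Lemma \ref{tr} uses the divided difference operators of \cite{BGG}.
Solvable groups similar to those of Section 4 were used in \cite{KV} to
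obtain Riemannian manifolds with a single homogeneous geodesic.

\section{The main result}
A Killing field $X$ is determined by the pair
$(v,B)=(X_o,(\nabla X)_o)$. We thus regard $\fg$ as a linear subspace of
$V\oplus\so(V)$. It projects onto $V$, and it is invariant under $H$,
where $O(V)$ acts by $h(v,B)=(hv,hBh^{-1})$. The pairs $(0,B)\in\fg$ are
those with $B$ in the Lie algebra of $H\subset O(V)$.
The flow of $X$ preserves both $X$ and $\nabla_XX$, so a relation
$\nabla_XX=kX$ at $o$ persists along the orbit. Therefore, as in \cite{D2},
\begin{equation}\label{crit}
(v,B)\in\fg \mbox{ with } v\neq0 \mbox{ is a geodesic vector}
\quad\Longleftrightarrow\quad Bv\in\mR v.
\end{equation}

\begin{prop}\label{nc}
If $H$ is noncompact, there is a light-like homogeneous geodesic through $o$.
\end{prop}
{\it Proof.}
The stabilizer of the subspace $\fg$ in $O(V)$ is a real algebraic group.
It contains $H$, so it is noncompact. A real algebraic group with trivial
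unipotent radical and no nontrivial split torus is compact \cite[\S24]{B2}.
Hence there is a nonzero $N\in\so(V)$, either diagonalizable over $\mR$
or nilpotent, such that $\fg$ is invariant under
$\widehat N(v,B)=(Nv,[N,B])$.

Let $N$ be diagonalizable. Its largest eigenvalue $\lambda$ is positive,
because $\tr N=0$. Since $\widehat N$ is diagonalizable and $\fg$ projects
onto $V$, there is $(v,B)\in\fg$ with $v\neq0$, $Nv=\lambda v$ and
$[N,B]=\lambda B$. Then $\lambda g(v,v)=g(Nv,v)=0$. Moreover,
$NBv=2\lambda Bv$, and so $Bv=0$.

Let $N$ be nilpotent, with $N^m\neq0=N^{m+1}$, and put $W=N^mV$.
As $N$ is skew-symmetric and $N^{2m}=0$, the subspace $W$ is totally isotropic.
Choose a linear map $w\mapsto(u_w,C_w)$ from $W$ to $\fg$ with $N^mu_w=w$.
Then
\[
\widehat N^m(u_w,C_w)=(w,B_w)\in\fg,\qquad B_w=({\rm ad}\,N)^mC_w .
\]
From $Nw=0$ we obtain $B_ww=N^mC_ww\in W$. Thus $Q(w)=B_ww$ is a quadratic
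map of $W$ into itself. We claim that $Q(w)\in\mR w$ for some $w\neq0$.
This is clear if $\dim W=1$. If it failed for $\dim W>1$, then $Q/|Q|$
would be a self-map of a Euclidean unit sphere of $W$ which sends no
point to its antipode, and it would have degree $1$. But an even map
has even degree. This proves the claim, and (\ref{crit}) applies.
\eop

If $H$ is compact, there is an $H$-invariant orthogonal decomposition
$V=V_+\oplus V_-$ with $V_+$ positive definite and $V_-$ negative definite.
We fix any such decomposition and put
\[
\Sigma=\{v_++v_-:\ v_\pm\in V_\pm,\ g(v_\pm,v_\pm)=\pm1\}
\simeq S^{p-1}\times S^{q-1}.
\]

\begin{prop}\label{euler}
Let $H$ be compact and let $T\subset H$ be a torus, possibly trivial.
If $\chi(\Sigma/T)\neq0$, there is a light-like homogeneous geodesic through $o$.
\end{prop}
{\it Proof.}
By averaging, choose a $T$-equivariant linear map $v\mapsto(v,B_v)$ from
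$V$ to $\fg$. For $v\in\Sigma$, put
\[
t(v)=B_vv-g(B_vv,v_+)\,v .
\]
This vector is orthogonal to $v$ and to $v_+$, so $t$ is a $T$-invariant
tangent vector field on $\Sigma$. It induces a continuous flow $\phi_s$ on
$\Sigma/T$, which is a compact semialgebraic set and hence a finite polyhedron.
By the Lefschetz theorem, each map $\phi_{2^{-j}}$ has a fixed point.
The fixed point sets are compact and decrease with $j$, so they have
a common point, which is fixed by the whole flow. Hence some trajectory
of $t$ stays in a $T$-orbit, and $t(v)=Zv$ for some $v\in\Sigma$ and some $Z$
in the Lie algebra of $T$. The pair $(v,B_v-Z)\in\fg$ satisfies (\ref{crit}).
\eop

\begin{teor}\label{main}
A homogeneous pseudo-Riemannian manifold $G/H$ of signature $(p,q)$ has
a light-like homogeneous geodesic through each point in any of the following
cases, where $H^0$ is the identity component of $H$:
\begin{itemize}
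\item[\rm(a)] $H$ is noncompact;
\item[\rm(b)] $p$ and $q$ are odd;
\item[\rm(c)] $H$ is compact, $n$ is odd and $H^0$ acts nontrivially on
the even-dimensional one of the spaces $V_+,V_-$;
\item[\rm(d)] $H$ is compact of rank at least $2$, $p$ and $q$ are even and
$H^0$ acts nontrivially on both $V_+$ and $V_-$.
\end{itemize}
\end{teor}
{\it Proof.}
By Proposition \ref{nc}, we may suppose that $H$ is compact.
Under a torus $T\subset H$ we have
\[
V_+=\mR^a\oplus\mC_{\alpha_1}\oplus\dots\oplus\mC_{\alpha_k},\qquad
V_-=\mR^b\oplus\mC_{\beta_1}\oplus\dots\oplus\mC_{\beta_l},
\]
with trivial action on $\mR^a,\mR^b$ and with nonzero weights $\alpha_i,\beta_j$.
Divide $\Sigma/T$ into pieces according to the sets
$I\subset\{1,\dots,k\}$, $J\subset\{1,\dots,l\}$ of indices of nonzero
complex coordinates. In polar coordinates, the piece is
$C_I\times C'_J\times T_{IJ}$. Here $C_\emptyset=S^{a-1}$, otherwise $C_I$ is
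an open cell of dimension $a+|I|-1$, and $C'_J$ is described in the same way
using $b$. The factor $T_{IJ}$ is the quotient of $(S^1)^{|I|+|J|}$ by the image
of $T$. It is a point if the weights indexed by $I$ and $J$ are linearly
independent, and a torus of positive dimension otherwise.
The Euler characteristic with compact supports is additive on semialgebraic
sets, and $a\equiv p$, $b\equiv q$ modulo $2$. Hence
\[
\chi(\Sigma/T)=\sum c_p(I)\,c_q(J),\qquad
c_p(I)=\begin{cases}1-(-1)^p,&I=\emptyset,\\(-1)^{p+|I|-1},&I\neq\emptyset,\end{cases}
\]
where the sum runs over the pairs $(I,J)$ with independent weights.

In case (b), the trivial torus gives $\chi=4$.
In case (c), let for instance $p$ be even, and take a circle $T$ acting
nontrivially on $V_+$. Only the terms with $|I|=1$, $J=\emptyset$ contribute,
and $\chi=2k>0$. In case (d), a maximal torus of $H$ has nonzero weights on both
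$V_+$ and $V_-$. They are not all proportional, because the action on $V$ is
faithful. So some pair $\alpha_i,\beta_j$ is independent, and it remains so on
a suitable $2$-dimensional subtorus $T$. For this $T$, only the terms with
$|I|=|J|=1$ contribute, each of them equals $1$, and $\chi>0$.
Proposition \ref{euler} finishes the proof.
\eop

\begin{cor}\label{lor}
A homogeneous Lorentzian manifold $G/H$ without light-like homogeneous geodesics
has odd dimension and finite isotropy group $H$.
In any signature, a nonreductive space $G/H$ has a light-like homogeneous geodesic.
\end{cor}
{\it Proof.}
Let $q=1$ and suppose that there is no such geodesic. By (a) and (b), $H$ is
compact and $n$ is odd. The group $H^0$ acts trivially on the line $V_-$ and,
by (c), also on $V_+$. Hence $H$ is finite. The second statement follows from (a).
\eop

\section{Compact manifolds}
Let $G$ be compact and fix an ${\rm Ad}(G)$-invariant Euclidean scalar product
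$(\,,)$ on $\fg$. Unit spheres are denoted by $S(\cdot)$, and homology and
cohomology have real coefficients. On $\fm=\fh^\perp$ we write
$g(u,v)=(A^{-1}u,v)$, where $A$ is symmetric, invertible, indefinite and
commutes with ${\rm Ad}(H)$. Put $f(\xi)=(A\xi,\xi)$.

For $X=A\xi+Z$ with $\xi\in\fm$, $Z\in\fh$, the condition of Lemma \ref{gl} reads
$[X,\xi]_\fm=-k\xi$. The bracket $[X,\xi]$ is orthogonal to $\xi$, and it is
orthogonal to $\fh$ because $f$ is $H$-invariant. So light-like homogeneous
geodesics exist if and only if there is a solution of
\begin{equation}\label{E}
[A\xi+Z,\xi]=0,\qquad f(\xi)=0,\qquad \xi\in S(\fm),\quad Z\in\fh .
\end{equation}
Solutions will come from the following topological fact.

\begin{lemma}\label{tr}
Let $G$ be a compact connected Lie group of rank at least $2$, and let
$\Lambda\subset S(\fg)$ be a nonempty compact submanifold without boundary,
of positive codimension. Then some adjoint orbit is not transverse to
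$\Lambda$ in $S(\fg)$.
\end{lemma}
{\it Proof.}
Suppose the contrary. Let $T$ be a maximal torus of $G$, with Lie algebra $\ft$.
For $\lambda\in S(\ft)$, put
$\Lambda_\lambda=\{aT\in G/T:{\rm Ad}(a)\lambda\in\Lambda\}$.
By transversality, these sets are submanifolds of positive codimension, and
they are the fibres of a submersion from a compact submanifold of
$G/T\times S(\ft)$ to $S(\ft)$. Some of them are nonempty, because every orbit
meets $\ft$. As $S(\ft)$ is connected, Ehresmann's theorem shows that all of them
are nonempty and mutually isotopic in $G/T$. Hence
\[
{\cal I}=\ker\bigl(H^*(G/T)\rightarrow H^*(\Lambda_\lambda)\bigr)
\]
is independent of $\lambda$. It contains the top degree class and does not
contain $1$. Take a nonzero homogeneous $u\in{\cal I}$ of the least degree.
This degree is positive.

For a root $\alpha$, let $G_\alpha$ be the centralizer of $\ker\alpha\subset\ft$.
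Then $\pi\colon G/T\rightarrow G/G_\alpha$ is an oriented $S^2$-bundle.
Let $\pi_!$ be the integration along its fibres. The map $\pi^*$ is injective,
because the vertical Euler class has integral $2$ over the fibre.
Since the rank is at least $2$, we can choose $\lambda\in S(\ft)\cap\ker\alpha$.
Then $\Lambda_\lambda$ is a union of fibres of $\pi$, and the naturality of $\pi_!$
gives $\pi^*\pi_!u\in{\cal I}$. By the minimality of the degree, $\pi_!u=0$.
The Gysin sequence shows that $u$ is in the image of $\pi^*$, so $u$ is fixed
by the reflection $s_\alpha$. This holds for every root. However, by Borel's
theorem \cite{B1}, the Weyl group has no nonzero invariants of positive degree
in $H^*(G/T)$. This is a contradiction.
\eop

\begin{teor}\label{cpt}
A compact homogeneous manifold $G/H$ with an indefinite metric has a light-like
homogeneous geodesic through each point if and only if $\fg\not\simeq\su(2)$.
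In particular, it has one whenever $n\neq3$.
\end{teor}
{\it Proof.}
Let $\fg\simeq\su(2)$. Then $\fh=0$ and $n=3$, since for $\dim\fh=1$ the module
$\fm$ is irreducible and $A$ cannot be indefinite. Now $[A\xi,\xi]=0$ means that
$\xi$ is an eigenvector of $A$, so $f(\xi)\neq0$ and (\ref{E}) has no solution.

For the converse, we may suppose by Proposition \ref{nc} that $H$ is compact.
Then $G$ is compact, too. Replacing $H$ by $H^0$ does not change (\ref{E}).
It is enough to prove the following claim, in which the action need not be effective.

\medskip\noindent
{\it Claim. Let $G$ be a compact connected group, $H$ a closed connected subgroup
and $A$ an operator as above. If {\rm(\ref{E})} has no solution, then $\fm$ is an
ideal of $\fg$ isomorphic to $\su(2)$.}
\medskip

Indeed, $\fh$ is then an ideal as well, and it is zero for an effective action.
Consider a counterexample to the Claim with $\dim G$ minimal.
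The kernel of the action of $\fh$ on $\fm$ is an ideal of $\fg$ which can be
factored out, so it is zero. By the first paragraph, $G$ has rank at least $2$.
For a subgroup $F\subset H$, the fixed subalgebra
$\fg^F=\fh^F\oplus\fm^F$ belongs to a compact group, $A$ preserves $\fm^F$, and
a solution of (\ref{E}) in $\fg^F$ is also a solution in $\fg$. Minimality gives:
\begin{itemize}
\item[$(*)$] If $\fm^F\neq\fm$ and $A$ is indefinite on $\fm^F$, then $\fm^F$ is
an ideal of $\fg^F$ isomorphic to $\su(2)$.
\end{itemize}

{\it Step 1: reduction to rank two.}
Apply Lemma \ref{tr} to $\Lambda=\{\xi\in S(\fm):f(\xi)=0\}$.
Its normal space in $S(\fg)$ at $\xi$ is $\mR A\xi\oplus\fh$, and a vector is
normal to the orbit of $\xi$ exactly when it commutes with $\xi$.
Hence $[cA\xi+Z,\xi]=0$ for some $\xi\in\Lambda$ and $(c,Z)\neq(0,0)$.
As (\ref{E}) has no solution, $c=0$ and $Z\neq0$.

Let $\fl$ be the kernel of ${\rm ad}\,Z$ on $\fm$. It is a proper $A$-invariant
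subspace containing $\xi$, so $A$ is indefinite on it. By $(*)$ for
$F=\exp\mR Z$, it is a subalgebra isomorphic to $\su(2)$ which commutes with $\fh^F$.
Thus $\fl=\fm^T$ for a maximal torus $T$ of $H$ containing $F$.
Let $\alpha\colon T\rightarrow S^1$ be a weight of maximal length on $\fm$.
The fixed space of $\ker\alpha$ in $\fm$ is $\fl\oplus\fp$, where $\fp\neq0$ is the
real weight space of $\pm\alpha$. Its dimension exceeds $3$, so $(*)$ gives
\[
\fm=\fl\oplus\fp .
\]
Therefore $\ker\alpha$ is finite and $T$ is a circle. Its centralizer in $\fg$
is $\mR Z\oplus\fl$, so $G$ has rank $2$.

Changing the sign of $A$ if necessary, we may suppose that its signature on $\fl$
is $(2,1)$. Its eigenspaces in $\fp$ have even dimension, so $p$ is even and $q$ is odd.
By Theorem \ref{main}(c), $H$ acts trivially on the sum $V_+$ of the eigenspaces with
positive eigenvalues. So $V_+$ is a plane in $\fl$, and it generates $\fl$.
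We conclude that $[\fh,\fl]=0$, that $\fp$ is invariant under $\fh\oplus\fl$ and that
$A$ is negative definite on $\fp$. The only weights on $\fp$ are $\pm\alpha$.
Hence the image $K$ of $H$ in $O(\fm)$ is either $U(1)$ acting by scalars on
$\fp=\mC^k$, or $Sp(1)$ acting by scalars on $\fp=\mH^k$.
In particular, $K$ acts freely on $\fm\setminus\fl$.

Suppose that $k=1$. Then $A=-c\cdot{\rm id}$ on $\fp$, with $c>0$.
Take $0\neq x\in\fl$ with $Ax=ax$, $a>0$. On $\fp$, the skew-symmetric operator
${\rm ad}\,x$ commutes with ${\rm ad}\,Z$, which is a multiple of a complex structure.
So $[x,y]=b[Z,y]$ for some $0\neq y\in\fp$ and $b\in\mR$. Scale $y$ so that
$\xi=x+y$ satisfies $f(\xi)=0$. Then $[A\xi,\xi]=(a+c)b[Z,\xi]$, which yields
a solution of (\ref{E}).

Hence $k\geq2$. Now $\dim\fg$ is $4+2k$ or $6+4k$, and the compact Lie algebras
of rank $2$ and dimension at least $8$ are $\su(3)$, $\so(5)$ and $\fg_2$.
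The pair $\fg_2$, $K=U(1)$ is impossible: five roots would take the same value on $Z$,
but the roots lie on two circles, so at most four are collinear. There remain the cases
\[
(\fg,K)=(\su(3),U(1)),\qquad(\so(5),U(1)),\qquad(\fg_2,Sp(1)).
\]

{\it Step 2: a fibration property.}
Write $S=S(\fm)$. We show that $|f(\xi)|$ is bounded away from zero on the
solutions $(\xi,Z)\in S\times\fh$ of $[A\xi+Z,\xi]=0$.
Otherwise there are solutions $(\xi_j,Z_j)$ with $\xi_j\rightarrow\xi$ and $f(\xi)=0$.
If $\xi\notin\fl$, the map $Z\mapsto[Z,\xi]$ is injective on $\fh$, the sequence $Z_j$
is bounded, and a limit solves (\ref{E}). If $\xi\in\fl$, then $[A\xi,\xi]\in\fl$ is
the limit of $-[Z_j,\xi_j]\in\fp$, so it vanishes and $(\xi,0)$ solves (\ref{E}).

Fix $\delta>0$ such that $|f|>2\delta$ on all these solutions, and put
\[
D_\pm=\{\xi\in S:\pm f(\xi)\geq\delta\}.
\]
Unit eigenvectors of $A$ are solutions, so $f$ takes values greater than $2\delta$
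and values less than $-2\delta$ on $S(\fl)$.

The space of adjoint orbits in $S(\fg)$ is an arc. Let
$\theta\colon S(\fg)\rightarrow[0,1]$ be the projection. It is a smooth submersion
over $(0,1)$, and the singular orbits $O_0=\theta^{-1}(0)$, $O_1=\theta^{-1}(1)$
have codimension $3$. The group $\exp\fl$ preserves $S$ and is transitive on $S(\fl)$,
so $\theta$ has a constant value $\theta_*$ on $S(\fl)$.
The normal spaces of $S$ and $\partial D_\pm$ in $S(\fg)$ are $\fh$ and
$\fh\oplus\mR(A\xi\mp\delta\xi)$. By the freeness of the action of $K$ and the choice
of $\delta$, these submanifolds are transverse to the orbits at all points outside $\fl$.
Ehresmann's theorem for manifolds with boundary gives:
\begin{itemize}
\item[$(**)$] Over any open interval in $(0,1)$ not containing $\theta_*$, the
restrictions of $\theta$ to $S$, $D_+$ and $D_-$ are trivial bundles.
The same is true with $2\delta$ in place of $\delta$.
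\end{itemize}

{\it Step 3: the case $\fg=\su(3)$.}
The centralizer of $\fh$ has dimension $4$, so we may suppose that $\fh$ is spanned by
$i\,{\rm diag}(1,1,-2)$. Then $\fm$ consists of the matrices
\[
\xi=i\begin{pmatrix}x&y\\y^*&0\end{pmatrix},
\]
where $y\in\mC^2$ and $x$ belongs to the Euclidean $3$-space of traceless Hermitian
$2\times2$ matrices, with $(x,x')=\tr xx'$. The element
$\mu=yy^*-\frac12|y|^2\,{\rm id}$ of this space has length $|y|^2/\sqrt2$, and it
determines $y$ up to the action of $K$. We normalize the scalar product on $\fg$ so that
$S(\fg)$ is given by $-\tr\xi^2=6$. On $S$ we then have
\begin{equation}\label{su3}
|x|^2+2\sqrt2\,|\mu|=6,\qquad d:=\det(-i\xi)=y^*xy=(x,\mu).
\end{equation}
The value $d\in[-2,2]$ parametrizes the adjoint orbits, and $\theta_*$ corresponds to
$d=0$. By (\ref{su3}), $|x||\mu|\leq2$, with equality exactly when $|x|=|\mu|$.
So $d=\pm2$ if and only if $x=\pm\mu$. On the rest of $S$ we define
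\[
\Phi(\xi)=\Bigl(\frac{x+\mu}{|x+\mu|},\frac{x-\mu}{|x-\mu|}\Bigr)\in S^2\times S^2 .
\]
The graphs $x=\pm\mu(y)$ are transverse to $S$ in $\fm$, as one sees by scaling $y$.
Hence $0$ is a regular value of both maps $x\mp\mu\colon S\rightarrow\mR^3$.

The subset $\{f\geq2\delta\}$ of $S$ has interior points and is invariant under
$\xi\mapsto-\xi$, so it contains a point with $d>0$. By $(**)$ and compactness,
it contains a point with $d=2$. A small $2$-sphere normal to $\{x=\mu\}$ at this point
lies in $D_+\cap\{0<d<2\}$, and $\Phi$ has bidegree $(0,\pm1)$ on it. In the same way,
$D_-\cap\{-2<d<0\}$ contains a $2$-sphere on which $\Phi$ has bidegree $(\pm1,0)$.
By $(**)$, the two spheres can be homotoped, inside these sets, into the levels
$d=\varepsilon$ and $d=-\varepsilon$, for any small $\varepsilon>0$.
Their images under $\Phi$ have intersection number $\pm1$, so they meet.

Letting $\varepsilon\rightarrow0$, we find $\xi\in D_+$ and $\xi'\in D_-$ with
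$d(\xi)=d(\xi')=0$ and $\Phi(\xi)=\Phi(\xi')$. For $d=0$ we have $|x+\mu|=|x-\mu|$.
Hence $(x',\mu')$ is a positive multiple of $(x,\mu)$, and by (\ref{su3}) the two pairs
are equal. So $\xi'\in K\xi$ and $f(\xi')=f(\xi)$, a contradiction.

\medskip
{\it Step 4: the cases $\fg=\so(5)$ and $\fg=\fg_2$.}
A nonzero $x\in\fl$ is proportional to a coroot of the Cartan subalgebra spanned by
$x$ and the Lie algebra of $T$. In both root systems, each root is orthogonal to
another root. So $x$ is singular, and we may suppose that $\theta_*=0$.
Then $(**)$ holds over the whole interval $(0,1)$.

Put $Y_i=S\cap O_i$ and $U=S\setminus Y_0$. By transversality, $S$ contains regular
elements, so $Y_1\neq\emptyset$ by $(**)$ and compactness.
The set $Y_i$ is the zero level of the moment map of $H$ on the symplectic manifold
$O_i$. It is connected, by Kirwan's theorem that the zero level of the moment map of
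a compact connected group on a compact connected symplectic manifold is connected
(\cite{K}, see also \cite{LMTW}).

The set $Y_0\setminus\fl$ is a closed submanifold of codimension $3$ in
$S\setminus\fl$, and $S\setminus\fl$ is homotopy equivalent to $S(\fp)$, which is
$S^5$ or $S^7$. By the Thom isomorphism and the exact sequence of the pair
$(S\setminus\fl,U)$, the space $H_2(U)$ is spanned by small normal $2$-spheres,
one for each component $C$ of $Y_0\setminus\fl$. Such a component is a proper open subset
of the connected set $Y_0$, so its closure meets $S(\fl)$. As $C$ is invariant under
$\exp\fl$, its closure contains $S(\fl)$. Therefore $C$ meets the interiors of both
$D_+$ and $D_-$, and its normal sphere can be placed in either of them.
Hence both maps $H_2(D_\pm\cap U)\rightarrow H_2(U)$ are surjective.

By $(**)$, this remains true if $U$ is replaced by
$U_\varepsilon=S\cap\{\theta>1-\varepsilon\}$, since the inclusions
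$U_\varepsilon\subset U$ and $D_\pm\cap U_\varepsilon\subset D_\pm\cap U$ are homotopy
equivalences. For small $\varepsilon$, the nearest point map is a retraction of
$U_\varepsilon$ onto the compact submanifold $Y_1$, and it sends $D_\pm\cap U_\varepsilon$
into $\{\pm f>0\}$. So each class in $H_2(Y_1)$ is represented both by a cycle on which
$f>0$ and by a cycle on which $f<0$.

The group $K$ acts freely on $Y_1$. The symplectic quotient $R=Y_1/K$ is a closed
connected symplectic manifold of dimension $\dim\fg-4-2\dim K=4$. We orient it by its
symplectic form $\omega$. Since $f$ descends to $R$, the intersection form of $R$
vanishes on the image of $H_2(Y_1)\rightarrow H_2(R)$. The Poincar\'e dual of $[\omega]$
has positive square, so we obtain a contradiction by showing that it lies in this image.

For $K=Sp(1)$, the map is surjective by the Gysin sequence. For $K=U(1)$, its image
is the annihilator of the Euler class $e$ of the bundle $Y_1\rightarrow R$.
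The Weyl group of $\so(5)$ contains $-1$, so $\xi\mapsto-\xi$ preserves $O_1$ and $Y_1$.
This map commutes with $K$ and changes the sign of the symplectic form
$([X,\xi],[X',\xi])\mapsto(\xi,[X,X'])$ of $O_1$. The induced diffeomorphism of $R$
fixes $e$ and sends $\omega$ to $-\omega$, so it preserves the orientation.
Hence $\int_Re\wedge\omega=0$, as required. This proves the Claim and the theorem.
\eop

\section{Invariant metrics on solvable Lie groups}
We now show that part (b) of Theorem \ref{main} is optimal, both in the signature
and in the number of geodesics. Let $E$ be a pseudo-Euclidean space with a symmetric
operator $P$ and a skew-symmetric operator $J$. Consider the Lie algebra
$\mR e\oplus E$ in which $E$ is an abelian ideal and $[e,u]=(P+J)u$.
Let $M$ be the corresponding simply connected group, with the left-invariant metric
for which $g(e,e)=1$ and $e\perp E$. For left-invariant fields $u,v\in E$,
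the Koszul formula gives
\[
\nabla_ee=0,\qquad\nabla_eu=Ju,\qquad\nabla_ue=-Pu,\qquad\nabla_uv=g(Pu,v)e .
\]
With $\tau=\tr P$, the Ricci operator is then
\begin{equation}\label{ric}
{\rm Ric}(e)=-(\tr P^2)\,e,\qquad{\rm Ric}|_E=[J,P]-\tau P .
\end{equation}
The curve $\exp(tX)$, $X=ae+u$, is a reparametrized light-like geodesic exactly when
$X$ is light-like and $\nabla_XX=kX$ for some $k$, that is,
\begin{equation}\label{geo}
a^2+g(u,u)=0,\qquad g(Pu,u)=ka,\qquad a(J-P)u=ku .
\end{equation}

\begin{teor}\label{sharp}
Among all homogeneous manifolds of signature $(p,q)$, with $G=I_0(M)$, the least number
of unparametrized light-like homogeneous geodesics through a point is $0$ if $pq$ is even,
$1$ if $pq>1$ is odd, and $2$ if $p=q=1$.
\end{teor}
{\it Proof.}
If $p=q=1$, there are two light-like lines $\mR v$. Both satisfy (\ref{crit}), because
$Bv\in v^\perp=\mR v$. A flat Lorentzian torus has exactly two such geodesics through
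a point. In the other cases, the lower bound is Theorem \ref{main}(b), and we need examples.

Let $E=E_+\oplus E_-\oplus E_0$ be an orthogonal sum, where $E_+$ is positive definite of
dimension $r$ and $E_-$ is an orthogonal sum of $l$ negative definite planes.
We consider two cases:
\begin{itemize}
\item[(I)] $E_0=0$, $r\geq0$, $l\geq1$. The signature of $M$ is $(r+1,2l)$.
\item[(II)] $E_0$ is a Lorentzian plane with a fixed light-like vector $w$,
and $r\geq1$, $l\geq0$. The signature of $M$ is $(r+2,2l+1)$.
\end{itemize}
Up to the sign of the metric, (I) covers all signatures with $pq$ even and (II) covers
all those with $pq>1$ odd. Put $P=c\cdot{\rm id}+P_0$. On $E_+$, let
$P_0={\rm diag}(1,\dots,r)$ and $J=0$. On $E_0$, let $P_0u=g(u,w)w$ and $J=0$.
On the $j$-th plane of $E_-$, let
\[
P_0=\begin{pmatrix}-1&0\\0&-1-2j\end{pmatrix},\qquad
J=\begin{pmatrix}0&-\nu\\\nu&0\end{pmatrix},\qquad\nu>l .
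\]
All matrices refer to orthonormal bases.

We first choose $c$ and $\nu$ so that the isotropy algebra is zero.
For an eigenvalue $s$ of $P_0$, we have
\[
\tr P^2-\tau(c+s)=c\,(\tr P_0-s\dim E)+\tr P_0^2-s\tr P_0 .
\]
If this vanished for all $c$, then $\dim E\cdot\tr P_0^2=(\tr P_0)^2$. That is impossible,
because the eigenvalues of $P_0$ are real and not all equal. Fix $c$ so that $\tau$ and
all these expressions are nonzero. By (\ref{ric}), the eigenvalues of ${\rm Ric}$ on
$\mR e\oplus E_+\oplus E_0$ are $-\tr P^2$, the numbers $-\tau(c+i)$ for $1\leq i\leq r$
and, in case (II), the number $-\tau c$ with one Jordan block of size $2$.
They are mutually distinct. On the $j$-th plane of $E_-$, the eigenvalues are
\[
-\tau(c-1-j)\pm j\sqrt{\tau^2+4\nu^2}.
\]
For large $\nu$, they differ from each other and from the preceding ones.
Then ${\rm Ric}$ has one Jordan block for each eigenvalue. Every operator commuting with it
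is a polynomial in it, and hence symmetric. For a Killing field $X$ vanishing at the
identity, $\nabla X$ at this point is skew-symmetric and commutes with ${\rm Ric}$.
So $X=0$. Thus $I_0(M)$ consists of the left translations, and the light-like homogeneous
geodesics through the identity are exactly those given by (\ref{geo}).

If $a\neq0$ in (\ref{geo}), then $u$ is an eigenvector of $P-J$ with $g(u,u)<0$.
But the eigenvalues $c-1-j\pm\sqrt{j^2-\nu^2}$ of $P-J$ on $E_-$ are not real, so every real
eigenvector lies in $E_+$ or in $\mR w$. Hence $a=0$, and (\ref{geo}) reduces to $k=0$ and
$g(u,u)=g(P_0u,u)=0$. The form $g(P_0u,u)$ is positive definite on $E_+\oplus E_-$, and it
equals $g(u,w)^2$ on $E_0$. So there is no nonzero solution in case (I), and in case (II)
the solutions form the single line $\mR w$.
\eop

In particular, the Lorentzian exceptions allowed by Corollary \ref{lor} occur in every
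odd dimension $n\geq3$.

The condition on the action of $H^0$ in Theorem \ref{main}(c),(d) is also needed.
In case (I), take $P_0={\rm id}$ on $E_+$ instead, and choose $c,\nu$ as before.
The Ricci operator shows that the isotropy algebra is contained in $\so(E_+)$, and it
equals $\so(E_+)$ because $SO(E_+)$ acts by isometric automorphisms. By (\ref{crit}),
its only effect on (\ref{geo}) is an additional term from $E_+$ in the last equation.
For $a\neq0$, the $E_-$-component of $u$ would still be a real eigenvector of $P-J$, and
$a=0$ is excluded as above. So there are manifolds of signature $(r+1,2l)$ with isotropy
algebra $\so(r)$ and without light-like homogeneous geodesics.

\end{document}
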